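\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[A sharp Calabi-Yau type theorem]{A sharp Calabi-Yau type theorem for nonnegative spectral scalar curvature in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an open complete Riemannian manifold of any dimension $n\geq 2$ has at least linear volume growth if it is aspherical at infinity and its scalar curvature $R$ is nonnegative outside a compact set. More generally, we find the slowest possible volume growth when only $-\gamma\Delta+R\geq0$ is assumed. The volume is forced to be infinite exactly when $\gamma\leq (3n-2)/(n-1)$, which settles a question of J.~Zhu. The main tool is a Hardy inequality that holds on every manifold of slow volume growth. For $n\geq5$ we also use the recent theorem of OpenAI that closed manifolds of positive scalar curvature are rationally inessential.
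\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected complete Riemannian manifold without boundary. We call it {\it open} if it is not compact. By a theorem of Calabi and Yau \cite{Cal75,Yau76}, an open complete manifold with nonnegative Ricci curvature has at least linear volume growth. This fails for nonnegative scalar curvature when $n\geq3$, unless the topology is restricted. Following Zhu \cite{Zhu24}, we say that $M$ is {\it aspherical at infinity} if, given $i\geq 2$ and a compact set $K$, the map $\pi_i(M\setminus \tilde K)\to\pi_i(M\setminus K)$ vanishes at all base points for some compact set $\tilde K\supset K$. Zhu proved that for $n\leq 4$ such a manifold has at least linear volume growth whenever its scalar curvature is nonnegative outside a compact set.

Bi and Zhu \cite{BZ26a} later treated manifolds of dimension at most five that are aspherical outside a compact set. They also obtained linear growth for $n\leq7$ when no hypersurface enclosing a fixed compact set admits positive scalar curvature, and they explained how to handle ends $N\times[0,+\infty)$ with $N$ enlargeable in any dimension. Liu \cite{Liu26} proved a version for spin manifolds with an $\widehat A$-genus obstruction at infinity. All of these results assume a pointwise curvature bound.

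In this paper we remove the dimension restriction from Zhu's theorem and replace the pointwise bound by the spectral condition
\begin{equation}\label{Eq: spectral}
\int_M\gamma|\nabla\varphi|^2+R(g)\varphi^2\dd\mu_g\geq0 .
\end{equation}
This condition becomes weaker as $\gamma$ grows. The growth rate is governed by the number $\delta\geq0$ that solves
\begin{equation}\label{Eq: delta}
\frac{\gamma}{4}(1+\delta)^2=\frac{n}{n-1}\delta^2+2\delta .
\end{equation}
As $\delta$ increases from $0$ to $+\infty$, the corresponding $\gamma$ increases strictly from $0$ to $\frac{4n}{n-1}$, and $\delta=1$ corresponds to $\gamma=\frac{3n-2}{n-1}$. We write
$$
v_\delta(r)=\int_1^r t^{-\delta}\dd t,
$$
so that $v_\delta(r)$ grows like $r^{1-\delta}$ for $\delta<1$, and $v_1(r)=\log r$. Our main result is the following.

\begin{theorem}\label{Thm: main}
Let $n\geq2$ and $0\leq\gamma\leq\frac{3n-2}{n-1}$, and let $\delta\in[0,1]$ be given by \eqref{Eq: delta}. Let $(M^n,g)$ be an open complete Riemannian manifold which is aspherical at infinity. Suppose that, for some compact set $K$, the inequality \eqref{Eq: spectral} holds for all $\varphi\in C_0^\infty(M\setminus K)$. Then for every $p\in M$ we have
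\begin{equation}\label{Eq: growth}
\liminf_{r\to+\infty}\frac{\vol_g(B_r(p))}{v_\delta(r)}>0 .
\end{equation}
In particular, $(M,g)$ has infinite volume, and its volume growth is at least linear if $R(g)\geq0$ outside a compact set.
\end{theorem}

The last assertion is the case $\gamma=0$. It is \cite[Theorem 1.1]{Zhu24} in every dimension. Neither the range of $\gamma$ nor the rate can be improved, even if \eqref{Eq: spectral} is imposed on all of $M$.

\begin{theorem}\label{Thm: sharp}
For every $n\geq2$ and $\gamma\geq0$ there is a complete metric $g$ on $M=\mathbb R^2\times\mathbb T^{n-2}$ which satisfies \eqref{Eq: spectral} for all $\varphi\in C_0^\infty(M)$ and has the following property. If $\gamma\leq\frac{3n-2}{n-1}$, then $\vol_g(B_r(p))=O(v_\delta(r))$ as $r\to+\infty$. If $\gamma>\frac{3n-2}{n-1}$, then $g$ has finite volume.
\end{theorem}

Gromov and Lawson \cite[Theorem 8.11]{GL83} showed that an open complete surface has infinite area if $-\Delta+\alpha R\geq0$ for some $\alpha>1/4$; see \cite{BC11} for more on surfaces. Zhu asked in \cite[Question 1.5]{Zhu24} whether the same holds for $n\geq3$ on manifolds that are aspherical at infinity. Taking $\gamma=1/\alpha$ in the two theorems gives the answer.

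\begin{corollary}
Let $n\geq2$ and $\alpha>0$. The condition $-\Delta+\alpha R(g)\geq0$ forces infinite volume on all open complete $n$-manifolds that are aspherical at infinity if and only if $\alpha\geq\frac{n-1}{3n-2}$.
\end{corollary}

Thus the threshold $1/4$ is correct only for surfaces. It is $2/7$ in dimension three, and it increases to $1/3$ as $n\to\infty$.

The proof needs less than asphericity. Homology is taken with rational coefficients throughout, and an {\it aspherical complex} is a CW complex whose components are aspherical. We say that an oriented open manifold $M$ is {\it essential at infinity} if there are a smooth compact domain $K$ and a continuous map $\Phi$ from $\overline{M\setminus K}$ to an aspherical complex with $\Phi_*[\partial K]\neq0$. This property persists when $K$ is enlarged. A non-orientable manifold is called essential at infinity if its orientation cover is. Every open manifold that is aspherical at infinity is essential at infinity (Lemma \ref{Lem: essential}).

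\begin{theorem}\label{Thm: general}
Theorem \ref{Thm: main} remains true if asphericity at infinity is replaced by either of the following conditions:
\begin{itemize}
\item[(i)] $M$ is essential at infinity;
\item[(ii)] $n\leq7$, and there is a compact set none of whose smooth bounded open neighborhoods has a boundary admitting positive scalar curvature.
\end{itemize}
\end{theorem}

For $\gamma=0$, case (ii) is due to Bi and Zhu \cite[Theorem 1.7]{BZ26a}. Their proof, like those in \cite{Zhu24,Liu26}, starts from a mean-concave exhaustion, which was also found by Lott \cite{Lot25} for $n\leq7$. We use a different consequence of slow volume growth, which is suited to \eqref{Eq: spectral}.

A {\it band} is a compact manifold $W$, possibly disconnected, whose boundary is split into two non-empty unions of components $\partial_-W$ and $\partial_+W$. Its interior is denoted by $\mathring W$. A band {\it around} a compact set $K\subset M$ has the form $W=\overline{\Omega_+}\setminus\Omega_-$ with $\partial_\pm W=\partial\Omega_\pm$, where $K\subset\Omega_-\Subset\Omega_+$ are smooth bounded open sets. The next lemma involves no curvature.

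\begin{lemma}\label{Lem: Hardy}
Let $\delta\in[0,1]$, and let $(M^n,g)$ be an open complete Riemannian manifold on which \eqref{Eq: growth} fails. Let $K$ be a smooth compact domain. Then there are a bounded open set $D\subset M\setminus K$, a band $W\subset D$ around $K$, a positive function $q\in C^\infty(M)$ and a function $\eta\in C^\infty(\mathring W)$ such that
\begin{equation}\label{Eq: Hardy}
(1+\delta)^2\int_D q\varphi^2\dd\mu_g\leq\int_D|\nabla\varphi|^2\dd\mu_g\quad\mbox{for all }\varphi\in C_0^\infty(D),
\end{equation}
and
\begin{equation}\label{Eq: Riccati}
|\nabla\eta|<\eta^2+q\ \mbox{ in }\mathring W,\qquad \eta\to\mp\infty\ \mbox{ at }\partial_\pm W.
\end{equation}
\end{lemma}

We find $q$ by a convexity argument, in the spirit of the duality between moduli of path families and measures on paths \cite{ADS15}. The function $\eta$ will play the role of a prescribed mean curvature, as in Gromov's $\mu$-bubble method \cite{Gro23}. To state the obstruction that it violates, we use Perelman's weighted scalar curvature \cite{Per02} for the weight $e^f$,
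$$
S(g,f)=R(g)-2\Delta f-|\nabla f|^2 .
$$
We call an oriented band $W$ {\it essential} if $\Phi_*[\partial_-W]\neq0$ for some continuous map $\Phi$ from $W$ to an aspherical complex.

\begin{proposition}\label{Prop: band}
Let $(W^n,g)$, $n\geq2$, be a Riemannian band. Suppose that $f\in C^\infty(W)$ and $h\in C^\infty(\mathring W)$ satisfy
$$
S(g,f)+h^2-2|\nabla h|>0\ \mbox{ in }\mathring W,\qquad h\to\mp\infty\ \mbox{ at }\partial_\pm W .
$$
\begin{itemize}
\item[(a)] The band $W$ is not essential.
\item[(b)] If $n\leq7$, then $\partial_-W$ has a smooth neighborhood in $W\setminus\partial_+W$ whose relative boundary is a closed hypersurface in $\mathring W$ admitting positive scalar curvature.
\end{itemize}
\end{proposition}

Part (b) is the standard $\mu$-bubble argument. In higher dimensions $\mu$-bubbles may be singular, and descent methods that allow for this were developed in \cite{BW26,BZ26b}. Our proof of (a) avoids singular hypersurfaces. We pass to a smooth graph, using the regularized Jang equation of Schoen and Yau \cite{SY81}, and then to a closed manifold of dimension $n+4$, using a mapping torus of the kind found by Kastenholz and Reinhold \cite{KR21}. To this closed manifold we apply the following result, whose proof also uses graph deformations.

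\begin{theorem}[{OpenAI \cite[Theorem 1.1]{OAI26}}]\label{Thm: OpenAI}
Let $X$ be a closed connected oriented smooth manifold of dimension at least two which admits positive scalar curvature. Then the classifying map $X\to B\pi_1(X)$ sends $[X]$ to zero in rational homology.
\end{theorem}

This theorem comes from a recent preprint, so we record where it enters. It is used only for Proposition \ref{Prop: band}(a), and hence for Theorem \ref{Thm: general}(i) and Theorem \ref{Thm: main}. For $n\leq4$ it can be avoided: Theorem \ref{Thm: OpenAI} is classical in dimensions two and three, so (i) implies (ii) after passing to the orientation cover. In general some input of this strength is necessary. If a closed aspherical manifold $N$ had a metric $g_N$ of positive scalar curvature, then a metric on $N\times\mathbb R$ equal to $\mathrm dt^2+e^{-2|t|}g_N$ for large $|t|$ would contradict Theorem \ref{Thm: main}.

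For $\gamma=0$ and $n\leq7$, Theorem \ref{Thm: main} can also be obtained by combining Theorem \ref{Thm: OpenAI} and Lemma \ref{Lem: essential} with \cite{BZ26a}. The main new cases are $n\geq8$, and $\gamma>0$ in each dimension $n\geq3$.

\section{The proof}

We omit the Riemannian measure from integrals over subsets of $M$.

\begin{proof}[Proof of Lemma \ref{Lem: Hardy}]
Put $k=1+\delta\in[1,2]$, $d=\dist(\cdot,K)$ and $K_r=\{d\leq r\}$. Fix a closed ball $K'$ in the interior of $K$ and a connected smooth bounded open set $U\supset K_2$. By the Poincar\'e and Sobolev inequalities there is a constant $C_U\geq1$ such that
\begin{equation}\label{Eq: Sobolev}
\int_U\varphi^2\leq C_U\mu\quad\mbox{and}\quad\int_U|\varphi|^{2+\frac2n}\leq C_U\mu^{1+\frac1n}
\end{equation}
whenever $\varphi\in H^1(U)$ vanishes on $K'$ and $\int_U|\nabla\varphi|^2\leq\mu$. Let $a=(6n+4)C_U$. Since \eqref{Eq: growth} fails and $v_\delta(r)\to+\infty$, we can fix $r>a$ such that
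\begin{equation}\label{Eq: r}
\ell:=\int_a^rt^{-\delta}\dd t\geq a\quad\mbox{and}\quad\log\frac{\ell}{4\vol_g(K_r)}\geq 8a+20 .
\end{equation}
We take $D=\{0<d<r\}$.

Next we fix a test function of one variable. Let
$$
m(s)=\Big(\frac1\ell\int_s^rt^{-\delta}\dd t\Big)^2,\qquad
\psi(s)=\begin{cases}\sqrt a\,(s-a+1),&a-1\leq s\leq a,\\ \sqrt{s\,m(s)},&a\leq s\leq r.\end{cases}
$$
Then $\psi$ is Lipschitz and vanishes at both endpoints. On $[a,r]$ the function $m$ decreases from $1$ to $0$, with
\begin{equation}\label{Eq: m}
|m'|=2\ell^{-1}s^{-\delta}\sqrt m .
\end{equation}
We also have $s^{1-\delta}\leq a+\ell\leq2\ell$ there, so $\int_a^r s(m')^2m^{-1}\dd s\leq8$. It follows that
\begin{equation}\label{Eq: I}
\begin{split}
I:=k^2\int_{a-1}^r(\psi')^2\dd s&=k^2a+\frac{k^2}{4}\int_a^r\Big(\frac ms+2m'+\frac{s(m')^2}{m}\Big)\dd s\\
&\leq\frac{k^2}{4}\int_a^r\frac ms\dd s+4a+8 .
\end{split}
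\end{equation}
Fix $L>1$ with $L^4(I+1)\leq I+2$. For a nonnegative Borel function $V$ and a path $\sigma:[a-1,r]\to M$ we write
$$
\langle V,\sigma\rangle=\int_{a-1}^rV(\sigma(s))\psi(s)^2\dd s .
$$
We seek a weight $V$ for which a Hardy inequality holds on $D$, while $\langle V,\sigma\rangle>I$ along all $1$-Lipschitz paths issuing from $K$.

\medskip
{\it Step 1. A weight for one test function.} Let $\varphi\in H^1(M)$ have compact support and vanish on $K'$. Assume that $\varphi^2$ is smooth and $\int_M|\nabla\varphi|^2<1$. We claim that there is a bounded Borel function $V\geq0$ with
\begin{equation}\label{Eq: step 1}
\int_MV\varphi^2\leq1\quad\mbox{and}\quad L^2\langle V,\sigma\rangle\geq I+2
\end{equation}
for every $L$-Lipschitz path $\sigma:[a-1,r]\to K_r$ such that $\sigma([a-1,a])\subset U$.

Set
$$
\mu=1-\int_{M\setminus U}|\nabla\varphi|^2>\int_U|\nabla\varphi|^2,\qquad w=\frac12\log\Big(1+\frac{\varphi^2}{\mu}\Big),\qquad\lambda=\frac{1}{2\vol_g(K_r)},
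$$
and define
$$
V=\frac ka\big(3w+|\nabla w|\big)\mathbf 1_U+|\nabla w|^2\,\mathbf 1_{M\setminus U}+\lambda e^{-2w}\,\mathbf 1_{K_r}.
$$
The function $w$ is smooth and nonnegative, and
$$
|\varphi||\nabla w|\leq|\nabla\varphi|\ \mbox{ a.e.},\qquad w\leq\frac n2\Big(\frac{\varphi^2}{\mu}\Big)^{\frac1n},\qquad e^{-2w}\varphi^2\leq\mu .
$$
By \eqref{Eq: Sobolev} and the choice of $a$, the three terms of $V$ contribute at most $\mu/2$, $1-\mu$ and $\mu/2$ to $\int_M V\varphi^2$. This proves the first inequality in \eqref{Eq: step 1}.

Let $\sigma$ be a path as above and write $w(s)$ for $w(\sigma(s))$, so that $|w'|\leq L|\nabla w|$ a.e. On $[a-1,a]$, with $t=s-a+1$, we have
$$
L^2V\psi^2\geq k(3w+|w'|)t^2\geq k(t^3w)' .
$$
This interval therefore contributes at least $kw(a)$ to $L^2\langle V,\sigma\rangle$. For $s\geq a$ we have, whether or not $\sigma(s)$ lies in $U$,
$$
L^2V\geq\frac{k|w'|}{s}-\frac{k^2}{4s^2}+\lambda e^{-2w}.
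$$
Multiply this by $\psi^2=sm$ and integrate $kmw'$ by parts. The boundary term is $-kw(a)$, and so
$$
L^2\langle V,\sigma\rangle\geq\int_a^r\Big(k|m'|w-\frac{k^2m}{4s}+\lambda sme^{-2w}\Big)\dd s .
$$
Write $2w=k\log s+z$. Using $\int_a^r|m'|\log s\dd s\geq\int_a^r\frac ms\dd s$ and \eqref{Eq: m}, we obtain
$$
L^2\langle V,\sigma\rangle\geq\frac{k^2}{4}\int_a^r\frac ms\dd s+\frac k2\int_a^r|m'|\Big(z+\frac{\lambda\ell}{k}\sqrt m\,e^{-z}\Big)\dd s .
$$
Since $z+be^{-z}\geq1+\log b$ for $b>0$, the last integral is at least
$$
\int_0^1\Big(1+\log\frac{\lambda\ell\sqrt m}{k}\Big)\dd m=\frac12+\log\frac{\lambda\ell}{k}\geq8a+20,
$$
where we used \eqref{Eq: r}. Together with \eqref{Eq: I}, this proves the claim.

\medskip
{\it Step 2. A weight for all test functions.} Call a path $\sigma:[a-1,r]\to M$ {\it admissible} if it is $1$-Lipschitz and starts in $K$. Such a path stays in $K_{r-1}$. Let $\mathcal V$ be the convex set of smooth functions $V\geq0$ on $\{d<r+1\}$ with $\langle V,\sigma\rangle\geq I+1$ for all admissible $\sigma$. Let
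$$
\mathcal K=\Big\{\varphi^2:\ \varphi\in H_0^1(D),\ \int_D|\nabla\varphi|^2\leq1\Big\}.
$$
This set is compact in $L^1(D)$ by the Poincar\'e inequality and Rellich's theorem. It is convex because $\int|\nabla\varphi|^2$ is a convex function of $\varphi^2$. We first show that for each $\rho=\varphi^2\in\mathcal K$ there is $V\in\mathcal V$ with $\int_D V\rho<1$. The only issue is that $\rho$ need not be smooth.

Choose compactly supported vector fields $X_1,\dots,X_j$ which span the tangent space at each point of $K_{r+1}$. For $b\in\mathbb R^j$ let $\Xi_b$ be the time-one flow of $\sum_ib_iX_i$. Let $\zeta$ be a smooth probability density on $\mathbb R^j$ supported near the origin, and put
$$
(TV)(x)=\int V(\Xi_b(x))\zeta(b)\dd b\qquad\mbox{for }d(x)<r+1 .
$$
The map $(x,b)\mapsto(x,\Xi_b(x))$ is a submersion for small $b$, so $T$ has a smooth kernel. Hence the function
$$
T^*\rho=\int\varphi_b^2\,\zeta(b)\dd b,\qquad\mbox{where }\varphi_b=\big|\det\mathrm d\Xi_b^{-1}\big|^{\frac12}\,\varphi\circ\Xi_b^{-1},
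$$
is smooth and compactly supported. If the support of $\zeta$ is small enough, then for every $b$ in this support the map $\Xi_b$ is $L$-Lipschitz and moves points by less than $1$, while $\varphi_b$ vanishes on $K'$ and has Dirichlet integral less than $L$. By convexity, Step 1 applies to $(T^*\rho/L)^{1/2}$. Let $\tilde V$ be the resulting weight and set $V=L^{-2}T\tilde V$. Then
$$
\int_DV\rho=L^{-2}\int_M\tilde V\,T^*\rho\leq L^{-1}<1 .
$$
If $\sigma$ is admissible, then \eqref{Eq: step 1} applies to each path $\Xi_b\circ\sigma$. Averaging over $b$ gives $\langle V,\sigma\rangle\geq L^{-4}(I+2)\geq I+1$. Thus $V\in\mathcal V$, as required.

By compactness there are $V_1,\dots,V_e\in\mathcal V$ such that $\min_i\int_D V_i\rho<1$ for every $\rho\in\mathcal K$. In other words, the compact convex set
$$
\Big\{\Big(\int_D V_1\rho,\dots,\int_D V_e\rho\Big):\rho\in\mathcal K\Big\}\subset\mathbb R^e
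$$
is disjoint from $[1,+\infty)^e$. A linear functional that strictly separates these two sets has nonnegative coefficients $c_i$, and we normalize them to have sum one. Then $V=\sum_ic_iV_i$ lies in $\mathcal V$ and satisfies $\max_{\rho\in\mathcal K}\int_D V\rho<1$. After adding a small constant we may assume $V>0$.

Let $q$ be a smooth positive function on $M$ which equals $V/k^2$ on $K_r$ and is constant outside a compact set. Then \eqref{Eq: Hardy} holds. Moreover, there is $\ve\in(0,1)$ such that
\begin{equation}\label{Eq: unstable}
(1-\ve)^2\langle q,\sigma\rangle>\int_{a-1}^r(\psi')^2\dd s\quad\mbox{for all admissible }\sigma .
\end{equation}

\medskip
{\it Step 3. Construction of $W$ and $\eta$.} Let $G(x,t)=\cos^2t+q(x)\sin^2t$. For a $1$-Lipschitz path $\sigma:[0,l]\to M$ with $l\geq0$ and $\sigma(0)\in K$, let $\vartheta_\sigma$ solve
$$
\vartheta_\sigma'=(1-\ve)G(\sigma,\vartheta_\sigma),\qquad\vartheta_\sigma(0)=0 .
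$$
This increasing function is a Pr\"ufer angle: we have $\cot\vartheta_\sigma=y'/((1-\ve)y)$, where
$$
y''+(1-\ve)^2q(\sigma)y=0,\qquad y(0)=0,\quad y'(0)=1 .
$$
If $l\geq r$, then an initial segment of $\sigma$ is admissible after a shift of the parameter. By \eqref{Eq: unstable} and Sturm's comparison theorem, $y$ has a zero in $(0,l)$. Hence $\vartheta_\sigma(l)\geq\pi$.

Define $\vartheta(x)$ to be the infimum of $\vartheta_\sigma(l)$ over all such paths ending at $x$. Then $\vartheta=0$ on $K$ and $\vartheta\geq\pi$ on $\{d\geq r\}$. Continuing an almost optimal path by a short geodesic shows that $\vartheta$ is Lipschitz and that
$$
|\nabla\vartheta|\leq(1-\ve)G(x,\vartheta(x))\quad\mbox{a.e.}
$$
The right-hand side is continuous and positive. We mollify $\vartheta$ and compose the result with an affine function close to the identity, chosen by Sard's theorem. This gives a smooth function $\theta$ near $K_r$ such that
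\begin{itemize}
\item $\theta<0$ on $K$ and $\theta>\pi$ on $\{d=r\}$;
\item $0$ and $\pi$ are regular values of $\theta$;
\item $|\nabla\theta|<G(x,\theta(x))$ on $K_r$.
\end{itemize}
Then $W=K_r\cap\{0\leq\theta\leq\pi\}$ is a band around $K$ contained in $D$, and $\eta=\cot\theta$ satisfies \eqref{Eq: Riccati}.
\end{proof}

We turn to Proposition \ref{Prop: band} and begin with three standard facts about $S$. Write $\Delta_f=\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle$. Let $\Sigma$ be a hypersurface with unit normal $\nu$, second fundamental form $A$ and weighted mean curvature $H_f=\ddiv_\Sigma\nu+\partial_\nu f$. First, under a normal variation with velocity $\phi\nu$ we have
\begin{equation}\label{Eq: Jacobi}
\dot H_f=-\Delta^\Sigma_f\phi-\big(|A|^2+\Ric(\nu,\nu)-\nabla^2f(\nu,\nu)\big)\phi .
\end{equation}
Second, if $\phi>0$, then \eqref{Eq: Jacobi}, the Gauss equation and the identity $\Delta f=\Delta^\Sigma f+(\ddiv_\Sigma\nu)\partial_\nu f+\nabla^2f(\nu,\nu)$ give
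\begin{equation}\label{Eq: descent}
S(g|_\Sigma,f+\log\phi)=S(g,f)+H_f^2+\frac{2\dot H_f}{\phi}+|A|^2+|\nabla^\Sigma\log\phi|^2 .
\end{equation}
Third, on a closed manifold we have
$$
\int4|\nabla\varphi|^2+R(g)\varphi^2=\int|2\nabla\varphi-\varphi\nabla f|^2+S(g,f)\varphi^2 .
$$
It follows that a closed manifold with $S(g,f)>0$ admits positive scalar curvature. Indeed, in dimension at least three its conformal Laplacian is positive, in dimension two the Gauss-Bonnet formula applies, and in dimension one the hypothesis cannot hold.

The next lemma is a band width estimate with a non-sharp constant.

\begin{lemma}\label{Lem: width}
There is an absolute constant $C_0$ with the following property. Let $(W^n,g)$ be an essential band and $l>0$. Let $f,z\in C^\infty(W)$ satisfy $|\nabla z|\leq1$, and $\pm z>l$ on $\partial_\pm W$. If $S(g,f)\geq S_0>0$ on $\{|z|\leq l\}$, then $S_0l^2\leq C_0$.
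\end{lemma}

\begin{proof}
By Lemma \ref{Lem: torus} there is a closed oriented $5$-manifold $N$ with a fibration $p:N\to\mathbb R/\mathbb Z$ and a degree one map $\Psi:N\to Y$ to a closed aspherical manifold, such that the fibre $F$ is connected and carries a metric $g_0$ with $R_0:=\min R(g_0)>0$. By Moser's theorem we may assume that the monodromy $\varsigma$ preserves the volume form of $g_0$. Choose metrics $g_t$ on $F$, $0\leq t\leq1$, all with this volume form, which equal $g_0$ near $t=0$ and $\varsigma^*g_0$ near $t=1$. They define a metric on the fibres of $p$.

Fix a smooth function $\Theta$ on $\mathbb R$ which increases from $0$ to $1$ on $[-\frac13,\frac13]$ and is locally constant elsewhere. Fix also a smooth function $\chi\geq0$ supported in $(-1,1)$ which is a positive constant on $[-\frac13,\frac13]$ and satisfies $4(\chi')^2\leq R_0$. All these choices are independent of $W$.

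Let $\hat W$ be the double of $W$, and extend $g$ and $f$ smoothly to it. For small $\ve>0$ define on $W$
$$
t=\Theta(z/l)\bmod 1,\qquad b=\ve+l\chi(z/l),
$$
and extend these functions to $\hat W$ by the constants $0$ and $\ve$. Consider the closed oriented manifold
$$
X=\{(x,y)\in\hat W\times N:\ t(x)=p(y)\}.
$$
It is a flat $F$-bundle over $\hat W$, and we give it the metric $g_X=g+b^2g_t$. The horizontal distribution is integrable, and the volume form of the fibres is $b^4$ times a fixed one. The scalar curvature formula for Riemannian submersions \cite[9.37]{Bes87} therefore gives
$$
R(g_X)=R(g)+\frac{R(g_t)}{b^2}-8\Delta\log b-20|\nabla\log b|^2-\frac14|\partial_tg_t|_{g_t}^2|\nabla t|^2 .
$$
As in \cite{Lot07}, the second derivatives of $b$ are cancelled by a weight:
$$
S(g_X,f-4\log b)=S(g,f)+\frac{R(g_t)-4|\nabla b|^2}{b^2}-\frac14|\partial_tg_t|_{g_t}^2|\nabla t|^2 .
$$
Over $\{|z|\leq l/3\}\subset W$ this is at least $S_0-C_0l^{-2}$ for an absolute constant $C_0$. Over $\{l/3\leq|z|\leq l\}$ it is at least $S_0$. Over the rest of $\hat W$ it is at least $\min_{\hat W}S(g,f)+R_0\ve^{-2}$, which is positive for small $\ve$. So if $S_0l^2>C_0$, then $X$ admits positive scalar curvature.

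On the other hand, $X$ is a regular level set of $t-p:\hat W\times N\to\mathbb R/\mathbb Z$, and the regular level sets of $t$ are homologous to $\pm\partial_-W$. Hence
$$
[X]=\pm[\partial_-W]\times[N]\pm[\hat W]\times[F]\quad\mbox{in }H_{n+4}(\hat W\times N).
$$
Let $\Phi:W\to\mathcal B$ be a map to an aspherical complex with $\Phi_*[\partial_-W]\neq0$, and extend it to $\hat W$ by folding. The K\"unneth component of $(\Phi\times\Psi)_*[X]$ in $H_{n-1}(\mathcal B)\otimes H_5(Y)$ is $\pm\Phi_*[\partial_-W]\otimes[Y]\neq0$. Since $\mathcal B\times Y$ is aspherical, the map on each component of $X$ factors up to homotopy through the classifying map of that component. By Theorem \ref{Thm: OpenAI}, $X$ does not admit positive scalar curvature. Therefore $S_0l^2\leq C_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: band}]
(a) Suppose that $W$ is essential. The hypersurfaces parallel and close to $\partial W$ have bounded weighted mean curvature. After removing a thin collar we may therefore assume that $h$ is smooth on $W$, that
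$$
S(g,f)+h^2-2|\nabla h|\geq2S_0>0\quad\mbox{on }W,
$$
and that $\pm h<H_f-3$ on $\partial_\pm W$, where $H_f$ refers to the outer normal. Extend $g$ and $f$ to the double $\hat W$, and consider the operator
$$
\mathcal Mu=e^{-f}\ddiv\Big(\frac{e^f\nabla u}{\omega}\Big),\qquad\omega=\sqrt{1+|\nabla u|^2}.
$$

We first construct a barrier. Let $t\in[0,\ve]$ be the distance to $W$ on thin collars of $\partial_\pm W$ lying outside $W$. Choose a smooth function $\chi$ on $[0,\ve]$ with $\chi'<0$, $\chi(0)=1$, $\chi(\ve)=-1$ and $\chi'(0)>-1$. Put
$$
\xi(t)=\int_0^t\frac{\chi}{\sqrt{1-\chi^2}}\dd s .
$$
Then $\xi$ is continuous on $[0,\ve]$, and it has slope $+\infty$ at $0$ and $-\infty$ at $\ve$. The function $\mathcal M\xi=\chi'+\chi\Delta_ft$ is smooth up to the boundary of the collars, and it exceeds $H_f-1$ on $\partial W$. So we can extend $h$ smoothly to $\hat W$ in such a way that
\begin{equation}\label{Eq: barrier}
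\pm h+2<\mathcal M\xi\quad\mbox{on the collar of }\partial_\pm W .
\end{equation}

For $\tau>0$ we now solve
\begin{equation}\label{Eq: Jang}
\mathcal Mu=h+\tau u\quad\mbox{on }\hat W,
\end{equation}
following \cite{SY81}. Let $\Sigma\subset\hat W\times\mathbb R$ be the graph of a solution, with its downward unit normal. Its weighted mean curvature is $h+\tau u$. The downward translates of $\Sigma$ move with normal speed $\phi=1/\omega$, and for the corresponding normal variation
\begin{equation}\label{Eq: translation}
\frac{\dot H_f}{\phi}=\frac{\langle\nabla h+\tau\nabla u,\nabla u\rangle}{\omega}\geq\frac{\tau|\nabla u|^2}{\omega}-|\nabla h| .
\end{equation}
The maximum principle gives $\tau|u|\leq\max|h|$. At a minimum point of $\phi$, formula \eqref{Eq: Jacobi} bounds $\dot H_f/\phi$ from above in terms of $g$ and $f$, so \eqref{Eq: translation} bounds $\max|\nabla u|$. These estimates are uniform when $h$ is replaced by $sh$ with $s\in[0,1]$, and the linearized equation is uniquely solvable because $\tau>0$. Standard elliptic estimates \cite{GT01} and the continuity method, started from $u=0$, yield a smooth solution of \eqref{Eq: Jang}.

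On the collar of $\partial_+W$, the infinite slopes of $\xi$ force $u-\xi$ to attain its minimum at an interior point. At that point $h+\tau u=\mathcal Mu\geq\mathcal M\xi$, so $\tau u>2$ there by \eqref{Eq: barrier}. It follows that $\tau u\geq2-\tau\osc\xi$ on $\partial_+W$. The same argument applies to $-u$ near $\partial_-W$. For small $\tau$ we thus have
$$
\pm u>1/\tau\quad\mbox{on }\partial_\pm W .
$$

Let $\tilde g=g+\mathrm du^2$ be the metric of the graph and let $\tilde f=f-\log\omega$. Then $|\mathrm du|_{\tilde g}\leq1$. By \eqref{Eq: descent} and \eqref{Eq: translation},
$$
S(\tilde g,\tilde f)\geq S(g,f)+(h+\tau u)^2-2|\nabla h| .
$$
Hence there is $c\in(0,1)$, independent of $\tau$, such that $S(\tilde g,\tilde f)\geq S_0$ on $W\cap\{|u|\leq c/\tau\}$. Lemma \ref{Lem: width}, applied to $(W,\tilde g)$ with $z=u$ and $l=c/\tau$, gives $S_0c^2\leq C_0\tau^2$. This is false for small $\tau$.

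(b) It suffices to treat the components of $W$ that meet both $\partial_-W$ and $\partial_+W$. Fix a collar $\Omega_0$ of $\partial_-W$ and consider
$$
\int_{\partial^*\Omega\cap\mathring W}e^f\dd\mathcal H^{n-1}-\int_W(\mathbf 1_\Omega-\mathbf 1_{\Omega_0})he^f\dd\mathcal H^n
$$
for Caccioppoli sets $\Omega$ that agree with $\Omega_0$ near $\partial W$. For $n\leq7$ this functional has a smooth minimizer \cite[Proposition 12]{CL24}. Its relative boundary $\Sigma$ satisfies $H_f=h$. By stability, the first eigenfunction $\phi>0$ of the linearized operator on each component of $\Sigma$ satisfies $\dot H_f\geq\phi\,\partial_\nu h$. Now \eqref{Eq: descent} gives $S(g|_\Sigma,f+\log\phi)>0$, so $\Sigma$ admits positive scalar curvature.
\end{proof}

We can now combine the lemma and the proposition. The last ingredient is a conformal change, which recovers the sharp dependence on $n$. The resulting inequality is of the same type as the spectral band inequalities in \cite{HKKZ24}.

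\begin{proof}[Proof of Theorems \ref{Thm: main} and \ref{Thm: general}]
By Lemma \ref{Lem: essential} it is enough to prove Theorem \ref{Thm: general}. Suppose that \eqref{Eq: growth} fails. In case (i) we may assume that $M$ is oriented. Indeed, passing to the orientation cover at most doubles the volumes of balls, and \eqref{Eq: spectral} for a function $\varphi$ on the cover follows from \eqref{Eq: spectral} for $(\varphi_1^2+\varphi_2^2)^{1/2}$, where $\varphi_1,\varphi_2$ are the two branches of $\varphi$.

Choose a smooth compact domain $K$ so large that it serves in both the curvature hypothesis and the topological hypothesis. Let $D$, $W$, $q$ and $\eta$ be given by Lemma \ref{Lem: Hardy}. Put
$$
\kappa=\frac{n-1}{n-1+\delta},\qquad\beta=\frac{\delta}{n-1+n\delta},\qquad\gamma_1=\frac{4}{1-\beta}.
$$
A direct calculation, using \eqref{Eq: delta} for the first identity, gives
\begin{equation}\label{Eq: constants}
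\gamma_1=\gamma+\frac{4}{\kappa(1+\delta)^2},\qquad(1-\kappa)\big(1-(n-1)\beta\big)=\beta .
\end{equation}
Adding $\frac{4}{\kappa(1+\delta)^2}$ times \eqref{Eq: Hardy} to \eqref{Eq: spectral}, we see that the operator $-\gamma_1\Delta+R(g)-\frac4\kappa q$ is nonnegative on $C_0^\infty(D)$. Take a smooth open set $D'$ with $W\subset D'\Subset D$, and let $u>0$ be a first Dirichlet eigenfunction of this operator on each component of $D'$. Then $f_0=\frac{\gamma_1}{2}\log u$ is smooth on $W$ and satisfies
$$
R(g)-2\Delta f_0-(1-\beta)|\nabla f_0|^2\geq\frac4\kappa q .
$$
By \eqref{Eq: Riccati}, the function $h=2\eta/\kappa$ satisfies $\kappa h^2-2|\nabla h|>-\frac4\kappa q$. Therefore
\begin{equation}\label{Eq: positive}
R(g)-2\Delta f_0-(1-\beta)|\nabla f_0|^2+\kappa h^2-2|\nabla h|>0\quad\mbox{in }\mathring W .
\end{equation}

Now set
$$
\bar g=e^{2\beta f_0}g,\qquad\bar f=\big(1-(n-1)\beta\big)f_0,\qquad\bar h=e^{-\beta f_0}h .
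$$
The conformal transformation laws for $R$ and $\Delta$ give
\[
\begin{split}
e^{2\beta f_0}\big(S(\bar g,\bar f)+\bar h^2-2|\mathrm d\bar h|_{\bar g}\big)={}&R(g)-2\Delta f_0-\big(1-2\beta+(n-1)\beta^2\big)|\nabla f_0|^2\\
&+h^2-2|\nabla h-\beta h\nabla f_0| .
\end{split}
\]
By the second identity in \eqref{Eq: constants},
$$
2\beta|h||\nabla f_0|\leq(1-\kappa)h^2+\beta\big(1-(n-1)\beta\big)|\nabla f_0|^2 .
$$
So the preceding expression is at least the left-hand side of \eqref{Eq: positive}, and Proposition \ref{Prop: band} applies to $(W,\bar g,\bar f,\bar h)$.

In case (i) the band $W$ is essential, because $\partial_-W$ is homologous to $\pm\partial K$ in $\overline{M\setminus K}$. This contradicts part (a). In case (ii), part (b) produces a smooth bounded neighborhood of $K$ whose boundary admits positive scalar curvature, which is again a contradiction.
\end{proof}

\appendix
\section{Complete manifolds with the slowest volume growth}

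\begin{proof}[Proof of Theorem \ref{Thm: sharp}]
Since \eqref{Eq: spectral} becomes weaker as $\gamma$ grows, we may assume $\gamma<\frac{4n}{n-1}$. Let $\delta\geq0$ solve \eqref{Eq: delta}. In polar coordinates $(t,\theta)$ on $\mathbb R^2$ we look for a metric
$$
g=\mathrm dt^2+b(t)^2\big(a(t)^2\mathrm d\theta^2+g_{\mathbb T^{n-2}}\big),
$$
with $g_{\mathbb T^{n-2}}$ flat, and for a positive function $u(t)$ with $-\gamma\Delta u+R(g)u\geq0$. The existence of such a function implies \eqref{Eq: spectral}. With $x=b'/b$ and $y=u'/u$ one computes
\begin{equation}\label{Eq: example}
R(g)-\gamma\frac{\Delta u}{u}=E-\frac{2a''+(2nx+\gamma y)a'}{a},
\end{equation}
where
$$
E=-2(n-1)x'-n(n-1)x^2-\gamma\big(y'+y^2+(n-1)xy\big).
$$

Let $\chi:[0,+\infty)\to[0,1]$ be smooth, zero near $0$ and equal to one on $[1,+\infty)$. For small $\ve>0$ define $b$ and $u$ by $b(0)=u(0)=1$ and
$$
x=-\frac{\delta\,\chi(t/\ve)}{(n-1)(1+t)},\qquad y=\frac{(1+\delta)\,\chi(t/\ve)}{2(1+t)} .
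$$
For $t\geq\ve$, equation \eqref{Eq: delta} gives
$$
(1+t)^2E=\frac\gamma4(1+\delta)^2-\frac{n}{n-1}\delta^2-2\delta=0 .
$$
For $t\leq\ve$ we have $E\geq-C/\ve$, with $C$ independent of $\ve$.

Let $\omega$ be a smooth nonincreasing function with $\omega(s)=1-s^2/4$ on $[0,1]$ and $\omega=0$ on $[2,+\infty)$. Define $a$ by
$$
a(0)=0,\qquad a'=b^{-n}u^{-\frac\gamma2}\,\omega(t/\ve).
$$
Near $t=0$ we have $b=u=1$ and $a=t-t^3/(12\ve^2)$, so $g$ and $u$ are smooth. The metric $g$ is clearly complete. The right-hand side of \eqref{Eq: example} equals
$$
E-\frac{2b^{-n}u^{-\gamma/2}}{\ve a}\,\omega'(t/\ve).
$$
The added term is nonnegative everywhere. On $(0,\ve]$ it is at least $c/\ve^2$ with $c>0$ independent of $\ve$, since $a\leq Ct$ and $-\omega'(t/\ve)=t/(2\ve)$ there. Hence \eqref{Eq: example} is nonnegative when $\ve$ is small.

For $t\geq2\ve$ the function $a$ is constant, and the level sets of $t$ have area proportional to $(1+t)^{-\delta}$. Since $t$ is the distance to $\{0\}\times\mathbb T^{n-2}$, we obtain $\vol_g(B_r(p))=O(v_\delta(r))$. The volume is finite if $\delta>1$, that is, if $\gamma>\frac{3n-2}{n-1}$.
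\end{proof}

The end of $\mathbb R^2\times\mathbb T^{n-2}$ is $\mathbb T^{n-1}\times[1,+\infty)$, so these examples are aspherical at infinity.

\section{Two facts on $\mathbb Q$-homology}

\begin{lemma}\label{Lem: essential}
An open connected manifold $M^n$, $n\geq2$, which is aspherical at infinity is essential at infinity.
\end{lemma}

\begin{proof}
Asphericity at infinity passes to finite covers, so we may assume that $M$ is oriented. Choose non-empty compact sets $Q_1\subset\dots\subset Q_{n-1}$ such that the maps $\pi_i(M\setminus Q_{j+1})\to\pi_i(M\setminus Q_j)$ vanish for $2\leq i\leq n-1$ and $1\leq j\leq n-2$. Let $K$ be a smooth compact domain containing $Q_{n-1}$ in its interior, and let $E=\overline{M\setminus K}$.

The class $[\partial K]$ is non-zero in $H_{n-1}(M\setminus Q_1)$. Otherwise a chain in $M\setminus Q_1$ with boundary $\partial K$, subtracted from $K$, would be an $n$-cycle with local degree one at the points of $Q_1$. This is impossible because $H_n(M)=0$.

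Attach cells of dimensions $3,4,\dots$ to $E$ to obtain an aspherical complex $\mathcal B$. Let $\mathcal B_j$ be the union of $E$ and the attached cells of dimension at most $j$. We start from the inclusion $\mathcal B_2=E\to M\setminus Q_{n-1}$. Suppose it has been extended to a map $\mathcal B_j\to M\setminus Q_{n+1-j}$, where $2\leq j\leq n-1$. The attaching spheres of the $(j+1)$-cells become null-homotopic in $M\setminus Q_{n-j}$, so the map extends to $\mathcal B_{j+1}\to M\setminus Q_{n-j}$. Thus the inclusion $E\to M\setminus Q_1$ factors through $\mathcal B_n$, and $[\partial K]\neq0$ in $H_{n-1}(\mathcal B_n)=H_{n-1}(\mathcal B)$.
\end{proof}

Kastenholz and Reinhold \cite[Section 4]{KR21} constructed a mapping torus with a fibre of positive scalar curvature and a map of non-zero degree to $\mathbb T^7$. For completeness we give a five-dimensional example of the same kind, built from an explicit open book.

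\begin{lemma}\label{Lem: torus}
There is a closed oriented $5$-manifold $N$ which has a degree one map to a closed oriented aspherical manifold $Y$, and which fibres over the circle with a connected fibre $F$ admitting positive scalar curvature.
\end{lemma}

\begin{proof}
Let $Z$ be a complex abelian surface and let $\mathcal L\to Z$ be a very ample line bundle, with a Hermitian metric of positive curvature. Let $s$ be a holomorphic section transverse to the zero section. The unit circle bundle $\pi:Y\to Z$ of $\mathcal L$ is a closed oriented aspherical $5$-manifold. Define $\hat s:Y\to\mathbb C$ by $s(\pi(y))=\hat s(y)y$. Then $0$ is a regular value of $\hat s$, and $\hat s(e^{i\theta}y)=e^{-i\theta}\hat s(y)$.

For small $\ve>0$ it follows that $\arg\hat s$ fibres $Y_0=\{|\hat s|\geq\ve\}$ over the circle. The fibre is identified by $\pi$ with the connected domain $P=\{|s|\geq\ve\}\subset Z$. Moreover, $\{|\hat s|\leq\ve\}$ is a product $\partial P\times D^2$ on which $\hat s$ is the second projection. In particular $\partial Y_0=\partial P\times S^1$, and we put
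$$
N=Y_0\cup_{\partial P\times S^1}(P\times S^1).
$$
This is a closed orientable manifold. It fibres over the circle, and the fibre is the double $F=\partial(P\times[0,1])$ of $P$.

The inclusion $\partial P\times S^1\to\partial P\times D^2$ is homotopic to the projection onto the boundary of one fibre $P$ of $Y_0$. This projection extends to a map $P\times S^1\to P$. So the inclusion $Y_0\to Y$ extends to a map $N\to Y$ that sends $P\times S^1$ into $(\partial P\times D^2)\cup P$. This map has degree one.

Finally, $-\log|s|^2$ is strictly plurisubharmonic on $P$, and $\partial P$ is its regular maximal level set. A small perturbation is a strictly plurisubharmonic Morse function, and its critical points have index at most two. Hence $P\times[0,1]$ is built from handles of index at most two, and $F$ is obtained from copies of $\mathbb S^4$ by surgeries of codimension at least three. By the surgery theorem \cite{GL80,SY79}, $F$ admits positive scalar curvature.
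\end{proof}

\begin{thebibliography}{HKKZ24}

\bibitem[ADS15]{ADS15} L. Ambrosio, S. Di Marino and G. Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. 17 (2015).

\bibitem[BC11]{BC11} P. B\'erard and P. Castillon, \emph{Inverse spectral positivity for surfaces}, arXiv:1111.5928.

\bibitem[Bes87]{Bes87} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BZ26a]{BZ26a} Y. Bi and J. Zhu, \emph{Curvature-free effects from volume growth and ends-counting and their applications}, arXiv:2605.12403.

\bibitem[BZ26b]{BZ26b} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.

\bibitem[BW26]{BW26} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem[Cal75]{Cal75} E. Calabi, \emph{On manifolds with non-negative Ricci curvature II}, Notices Amer. Math. Soc. 22 (1975).

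\bibitem[CL24]{CL24} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[Gro23]{Gro23} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in scalar curvature, World Scientific, 2023.

\bibitem[GL80]{GL80} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem[GL83]{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983).

\bibitem[HKKZ24]{HKKZ24} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, \emph{Spectral torical band inequalities and generalizations of the Schoen-Yau black hole existence theorem}, Int. Math. Res. Not. (2024).

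\bibitem[KR21]{KR21} T. Kastenholz and J. Reinhold, \emph{Simplicial volume and essentiality of manifolds fibered over spheres}, arXiv:2107.05892.

\bibitem[Liu26]{Liu26} D. Liu, \emph{Bottom spectrum, vertical $\widehat A$-cowaist and scalar curvature rigidity}, arXiv:2605.18269.

\bibitem[Lot07]{Lot07} J. Lott, \emph{Remark about scalar curvature and Riemannian submersions}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[Lot25]{Lot25} J. Lott, \emph{Some obstructions to positive scalar curvature on a noncompact manifold}, J. Reine Angew. Math. (2025).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint dated 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[Per02]{Per02} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[SY79]{SY79} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979).

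\bibitem[SY81]{SY81} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981).

\bibitem[Yau76]{Yau76} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976).

\bibitem[Zhu24]{Zhu24} J. Zhu, \emph{Calabi-Yau type theorem for complete manifolds with nonnegative scalar curvature}, arXiv:2402.15118.

\end{thebibliography}

\end{document}
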